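# The S-inequality for the measures $e^{-\sum|x_i|^p}dx$ and arbitrary symmetric convex sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\nu_p$ be the probability measure on $\mathbb R$ with density proportional to $e^{-|x|^p}$. Nayar and Tkocz proved the S-inequality for $\nu_p^n$ when $0<p\le1$ and the set is an ideal, hence symmetric in each coordinate separately. We prove it for all origin-symmetric convex sets and all $0<p\le 2$, and show that it fails for every $p>2$. We allow different exponents in different coordinates and determine the equality cases for $p<2$. We also treat Weibull products and obtain optimal constants in the corresponding Khinchin–Kahane inequalities. The proof carries the Gaussian S-inequality from $p=2$ to smaller $p$ by a maximum principle for a jump operator.

## 1. Introduction

For $\alpha,\beta>0$ define a probability measure on $\mathbb R$ by
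$$
d\sigma_{\alpha,\beta}(x)=\frac{\beta}{2\Gamma(\alpha/\beta)}\,|x|^{\alpha-1}e^{-|x|^\beta}dx .
$$
Put $\nu_p=\sigma_{1,p}$. Thus $\nu_2$ is Gaussian, $\nu_1$ is the two-sided exponential law, and $\sigma_{\alpha,\alpha}$ is the symmetric Weibull law.

All sets below are Borel. A set $K\subset\mathbb R^n$ is *symmetric* if $K=-K$. It is an *ideal* if $x\in K$ implies $\prod_i[-|x_i|,|x_i|]\subset K$. The convex ideals are the unconditional convex sets.

Let $\mu=\mu_1\otimes\dots\otimes\mu_n$ be a product of measures from this family, and let $\Psi(w)=\mu_1([-w,w])$. A set $K$ with $0<\mu(K)<1$ satisfies the *S-inequality* for $\mu$ if
$$
\mu(tK)\ \ge\ \Psi\big(t\,\Psi^{-1}(\mu(K))\big)\qquad\text{for all }t\ge1. \tag{S}
$$
Equivalently, $\mu(tK)\ge\mu(tP)$ for $t\geq 1$, where $P=\{|x_1|\le w\}$ is the strip with $\mu(P)=\mu(K)$. We ignore sets of measure $0$ or $1$ throughout.

### Known results

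We use the following two theorems.

**Theorem A** (Latała–Oleszkiewicz [LO]). *Every symmetric convex set satisfies (S) for $\nu_2^n$.*

This was conjectured by Shepp. The unconditional case had been proved by Kwapień and Sawa [KS]; see [La] for the history.

**Theorem B** (Nayar–Tkocz [NT2]). *Every ideal satisfies (S) for $\nu_p^n$ if $0<p\le1$, and more generally for $\sigma_{\alpha,\beta}^n$ if $\beta\le\alpha$.*

The case of $\nu_1^n$ and unconditional convex sets is in [NT1], where it is also remarked that the method breaks down for $p>1$.

To my knowledge, Theorem B is the strongest S-inequality previously known for non-Gaussian product measures. It leaves open the range $1<p<2$, even for unconditional convex sets. It also leaves open general symmetric convex sets, even for $p=1$. For such sets one has the dilation inequality $1-\mu(tK)\le(1-\mu(K))^{(t+1)/2}$, valid for all log-concave measures ([LS]; see also [BN]).

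Eskenazis, Nayar and Tkocz [ENT] used Gaussian mixtures to transfer two other Gaussian inequalities to $\nu_p^n$: the B-inequality for $p\le1$ and the correlation inequality for $p\le2$.

### New results

**Theorem 1.** *Let $0<p_1\le\dots\le p_n$ and $\mu=\nu_{p_1}\otimes\dots\otimes\nu_{p_n}$. Then (S) holds in each of the following cases:*

*(a) $p_n\le2$ and $K$ is a symmetric convex set;*

*(b) $p_n\le1$ and $K$ is an ideal.*

*Suppose also that $p_1<2$ in case (a), or that $p_1<1$ in case (b). Then equality holds in (S) for some $t>1$ if and only if $K$ agrees, up to a null set, with a strip $\{|x_i|\le w\}$ for some $i$ with $p_i=p_1$.*

For example, every symmetric convex set $K$ satisfies
$$
1-\nu_1^n(tK)\le\big(1-\nu_1^n(K)\big)^t,\qquad t\ge1 .
$$
Both thresholds in Theorem 1 are optimal, which gives a complete answer for the measures $\nu_p^n$.

**Theorem 2.** *Let $n\ge2$ and $p>0$. Then (S) holds for $\nu_p^n$ and all symmetric convex sets if and only if $p\le2$. For $p>2$ it fails for an unconditional convex set. It holds for all ideals if and only if $p\le1$.*

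We also determine for which measures in Theorem B ideals can be replaced by symmetric convex sets.

**Theorem 3.** *Let $n\ge2$ and $0<\beta\le\alpha$. Then (S) holds for $\sigma_{\alpha,\beta}^n$ and all symmetric convex sets if and only if $\alpha\le1$.*

Write $\|Z\|_q=(\mathbb E|Z|^q)^{1/q}$ for $q\ne0$, and $\|Z\|_0=\exp\mathbb E\log|Z|$.

**Corollary 4.** *Let $0<p\le2$. Let $X=(X_1,\dots,X_n)$ either have law $\nu_p^n$ or be uniform on $B_p^n=\{\sum|x_i|^p\le1\}$. Then for every seminorm $N$ on $\mathbb R^n$ and all $-1<q<r$,*
$$
\|N(X)\|_r\le\frac{\|X_1\|_r}{\|X_1\|_q}\,\|N(X)\|_q .
$$
*Equality holds for $N(x)=|x_1|$.*

Taking $N(x)=\|\sum x_iv_i\|$ gives the optimal Khinchin–Kahane constants for independent $\nu_p$ variables in every normed space. In that case $\mathbb E|X_1|^r=\Gamma(\frac{r+1}p)/\Gamma(\frac1p)$. For $\nu_p^n$, the corollary was known for unconditional norms when $p\le1$ and $q>0$ [NT2]. For scalar coefficients with one of $q,r$ equal to $2$, see [ENT] and the work of Averkamp and Houdré cited there.

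### Method

The proof of Theorem B is an induction over sections. It does not apply here, because sections of a symmetric convex set need not be symmetric.

We instead treat the exponent as time and consider all diagonal images of $K$ at once. Their measure solves a linear evolution equation with an explicit jump kernel (Section 2). The deficit in the infinitesimal form of (S) solves the same equation with a source term. A one-dimensional inequality (Section 3) shows that the source is nonnegative wherever the deficit is negative. A maximum principle then keeps the deficit nonnegative (Section 4).

This use of a maximum principle is in the spirit of Borell's proof of Ehrhard's inequality [Bo].

## 2. Two flows of measures on the line

A *flow* is a family $\sigma_\tau=\sigma_{\alpha,\beta}$, $\tau\in[0,T]$, with $T>0$ and $\beta=\beta_0e^{-\tau}$, of one of two kinds:

* a *fixed-$\alpha$ flow*, in which $\alpha$ is constant; here we put $\gamma=\alpha$;
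* a *Weibull flow*, in which $\alpha=\beta$; here we put $\gamma=0$.

Weibull flows are needed only for Theorem 3. We usually suppress the dependence on $\tau$.

Let $\Psi(w)=\sigma_\tau([-w,w])$, with $\Psi(\infty)=1$. The distribution function and the density of $\log|x|$ under $\sigma_\tau$ are
$$
F(\theta)=\Psi(e^\theta),\qquad f(\theta)=\frac{\beta}{\Gamma(\alpha/\beta)}\exp\big(\alpha\theta-e^{\beta\theta}\big).
$$
The function $f$ and each of its partial derivatives in $(\tau,\theta)$ are $O(e^{-c|\theta|})$ for some $c>0$, uniformly in $\tau\in[0,T]$. This justifies differentiating the integrals of $f$ that appear below.

Define the *profile* $I$ by
$$
I(F(\theta))=f(\theta),\qquad I(0)=I(1)=0 .
$$
It is bounded, smooth in $(\tau,u)\in[0,T]\times(0,1)$, and continuous in $u\in[0,1]$. Since $I'(F(\theta))=\alpha-\beta e^{\beta\theta}$, it is strictly concave. For $u\in[0,1]$ and $v\in(0,1)$ put
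$$
B(u,v)=I(v)+I'(v)(u-v)-I(u)\ge0 .
$$
The function $B(\cdot,v)$ is strictly increasing on $[v,1]$.

Define
$$
\kappa(y)=\frac{\beta e^{-\gamma y}}{4\sinh^2(\beta y/2)},\qquad y>0,
$$
and
$$
Lh(\theta)=b\,h'(\theta)+\int_0^\infty\big[h(\theta+y)-h(\theta)-yh'(\theta)\big]\kappa(y)\,dy ,
$$
where $b=b(\tau)$ is chosen in Lemma 5. The integral $\int_0^\infty y^2\kappa(y)\,dy$ is bounded on $[0,T]$. Hence $Lh$ is defined pointwise for every $C^2$ function $h$ of at most linear growth. At a global minimum of $h$ we have $Lh\ge0$.

**Lemma 5.** *There is a bounded function $b$ on $[0,T]$ such that $\partial_\tau f=Lf$.*

*Proof.* Put $s=e^{\beta\theta}$ and $\varphi(\theta)=e^{\gamma\theta-s}$. Since $\gamma$ is constant and $\partial_\tau\beta=-\beta$,
$$
\partial_\tau\varphi=(s\log s)\,\varphi .
$$
The substitution $r=e^{\beta y}-1$ gives $\kappa(y)\,dy=e^{-\gamma y}r^{-2}dr$ and $\varphi(\theta+y)=e^{\gamma y-sr}\varphi(\theta)$. Therefore
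$$
\frac{L\varphi}{\varphi}=b(\gamma-\beta s)+\Lambda(s),\qquad
\Lambda(s)=\int_0^\infty\Big[e^{-sr}-e^{-\gamma y}(1+\gamma y-\beta sy)\Big]\frac{dr}{r^2}.
$$
The bracket and its first two $s$-derivatives are $O(r^2)$ at $0$ and $O(\log r)$ at infinity. These bounds are uniform in $\tau$ and locally uniform in $s>0$. So
$$
\Lambda''(s)=\int_0^\infty e^{-sr}dr=\frac1s ,
$$
and $\Lambda(s)=s\log s+A_1s+A_0$ with $A_0,A_1$ depending only on $\tau$. The coefficient $A_1=\Lambda(2)-\Lambda(1)-2\log2$ is bounded.

Choose $b=A_1/\beta$. Then $(\partial_\tau-L)\varphi=c(\tau)\varphi$ for some function $c$. In a fixed-$\alpha$ flow, $f$ is a $\tau$-dependent multiple of $\varphi$. In a Weibull flow, $f=-\varphi'$, and $L$ commutes with $\partial_\theta$. In both cases
$$
(\partial_\tau-L)f=\tilde c(\tau)f
$$
for some function $\tilde c$.

Now integrate in $\theta$. We have $\int\partial_\tau f=0$ because $\int f=1$. We have $\int Lf=0$ by Fubini's theorem, which applies because $\|f(\cdot+y)-f-yf'\|_{L^1}\le\frac12y^2\|f''\|_{L^1}$. Hence $\tilde c=0$. ∎

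For every bounded Borel function $\chi$, it follows that
$$
h(z)=\int\chi(\theta)f(z+\theta)\,d\theta\quad\text{satisfies}\quad\partial_\tau h=Lh. \tag{1}
$$
Taking $\chi=\mathbf 1_{(-\infty,0]}$ gives $\partial_\tau F=LF$.

For any $C^2$ function $h:\mathbb R\to(0,1)$ we have
$$
L[I(h)](\theta)-I'(h(\theta))\,Lh(\theta)=-\int_0^\infty B\big(h(\theta+y),h(\theta)\big)\kappa(y)\,dy, \tag{2}
$$
because the terms containing $h'$ cancel. Define $Q:(0,1)\to(0,\infty)$ by
$$
Q(F(\theta))=\int_0^\infty B\big(F(\theta+y),F(\theta)\big)\kappa(y)\,dy .
$$
Differentiating $I(F)=f$ in $\tau$ gives $(\partial_\tau I)(F)+I'(F)LF=L[I(F)]$. By (2),
$$
\partial_\tau I=-Q. \tag{3}
$$

## 3. A one-dimensional inequality

In this section $\tau$ is fixed. Put
$$
k=\max(\alpha,\beta),\qquad G(s)=\Psi(s^{1/k}).
$$
The next lemma is an instance of the classical convexity criterion for quasi-arithmetic means [HLP, §3.16]. We include the proof. For $\sigma_\tau=\nu_p$ with $p\le1$, the concavity of the function $R$ below is also the content of [NT2, Lemma 3].

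**Lemma 6.** *Let $\eta$ be a random variable with values in $[0,\infty]$ such that $0<\mathbb EG(\eta)<1$. Then $M(s)=G^{-1}(\mathbb EG(s\eta))$ is concave on $(0,\infty)$.*

*Proof.* The derivative $G'(s)$ is a positive multiple of $s^{\alpha/k-1}\exp(-s^{\beta/k})$. Thus
$$
\rho(s):=-\frac{G'(s)}{G''(s)}=
\begin{cases}
\dfrac{s}{s+1-\alpha/\beta},&\beta\ge\alpha,\\[2mm]
\dfrac\alpha\beta\,s^{1-\beta/\alpha},&\beta<\alpha .
\end{cases}
$$
In both cases $\rho$ is positive and concave.

Define $R$ on $(0,1)$ by $R(G(s))=\rho(s)G'(s)$. Then $R'(G(s))=\rho'(s)-1$, so $R$ is concave. Since $R>0$, it remains concave on $[0,1]$ when we set $R(0)=R(1)=0$.

Let $H(s)=\mathbb EG(s\eta)\in(0,1)$, and write $\mathbb E'$ for the expectation restricted to $\{0<\eta<\infty\}$. The functions $sG'(s)$ and $s^2G''(s)$ are bounded, so we may differentiate $H$ twice under the expectation. The Cauchy–Schwarz inequality and then Jensen's inequality give
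$$
H'(s)^2=\big(\mathbb E'[\eta G'(s\eta)]\big)^2
\le\mathbb E'\big[-\eta^2G''(s\eta)\big]\;\mathbb E\big[R(G(s\eta))\big]
\le-H''(s)\,R(H(s)).
$$
Differentiating $H=G(M)$ twice, we obtain
$$
G'(M)M''=H''+\frac{(H')^2}{R(H)}\le0 .
$$
Since $G'>0$, the function $M$ is concave. ∎

**Lemma 7.** *Let $\xi$ be a random variable with values in $[0,\infty]$, and let $h(y)=\mathbb E\Psi(e^y\xi)$. Assume that $v=h(0)\in(0,1)$, and put $a=h'(0)/I(v)$. Then $0\le a\le1$, and $a=1$ only if $\xi$ is almost surely constant. Moreover,*
$$
\int_0^\infty B(h(y),v)\,\kappa(y)\,dy\le a\,Q(v). \tag{4}
$$
*For a fixed-$\alpha$ flow, (4) is strict whenever $0<a<1$.*

*Proof.* We have $h'(0)=\mathbb EI(\Psi(\xi))$ and $v=\mathbb E\Psi(\xi)$. The assertions about $a$ follow from Jensen's inequality and the strict concavity of $I$. If $a=0$, then $\xi\in\{0,\infty\}$ almost surely, so $h$ is constant and (4) is trivial. Assume $a>0$.

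Apply Lemma 6 to $\eta=\xi^k$, so that $h(y)=G(M(e^{ky}))$. Put $s_0=M(1)$. Then
$$
h'(0)=kG'(s_0)M'(1),\qquad I(v)=ks_0G'(s_0),
$$
and hence $M'(1)=as_0$. Set $r=e^{ky}-1$. The concave function $M$ lies below its tangent at $1$, so
$$
v\le h(y)\le G\big(s_0(1+ar)\big),\qquad y\ge0. \tag{5}
$$

In the variable $r$ we have $\kappa(y)\,dy=\omega(r)r^{-2}dr$, where
$$
\omega(r)=\frac\beta k\,e^{-\gamma y}\,\frac{\sinh^2(ky/2)}{\sinh^2(\beta y/2)} .
$$
There are three cases.

* For a Weibull flow, $\omega\equiv1$.
* For a fixed-$\alpha$ flow with $\beta\ge\alpha$, we have $\omega=e^{-\alpha y}$, which is strictly decreasing.
* For a fixed-$\alpha$ flow with $\beta<\alpha$, we have $\omega=\frac\beta\alpha\big(\frac{1-e^{-\alpha y}}{2\sinh(\beta y/2)}\big)^2$. This is strictly decreasing, because $(1-e^{-\alpha y})/y$ and $y/\sinh(\beta y/2)$ both are.

Let $\Theta(r)=B\big(G(s_0(1+r)),v\big)$, which is positive for $r>0$. By the definition of $Q$,
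$$
Q(v)=\int_0^\infty\Theta(r)\,\omega(r)\frac{dr}{r^2}.
$$
By (5) and the monotonicity of $B(\cdot,v)$ on $[v,1]$,
$$
\int_0^\infty B(h(y),v)\kappa(y)\,dy
\le\int_0^\infty\Theta(ar)\,\omega(r)\frac{dr}{r^2}
=a\int_0^\infty\Theta(r)\,\omega(r/a)\frac{dr}{r^2}
\le aQ(v).
$$
The last inequality is strict if $a<1$ and $\omega$ is strictly decreasing. ∎

## 4. Propagation of the S-inequality

### The differential form of (S)

Let $\mu=\mu_1\otimes\dots\otimes\mu_n$ be a product of measures $\sigma_{\alpha,\beta}$, and let $0<\mu(K)<1$. The latter condition does not depend on the parameters, since all these measures are equivalent to Lebesgue measure.

For $z\in\mathbb R^n$ write $e^z=\operatorname{diag}(e^{z_1},\dots,e^{z_n})$, and put $g(z)=\mu(e^zK)\in(0,1)$. If $f_j$ is the density of $\log|x|$ under $\mu_j$, then
$$
g(z)=\int_{\mathbb R^n}\chi(\theta)\prod_{j=1}^nf_j(z_j+\theta_j)\,d\theta,\qquad
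\chi(\theta)=2^{-n}\sum_{\varepsilon\in\{\pm1\}^n}\mathbf 1_K\big((\varepsilon_je^{\theta_j})_j\big). \tag{6}
$$
So $g$ is smooth, with bounded derivatives.

Let $F$ and $I$ be the functions of Section 2 associated with the first factor $\mu_1$. Put $D=\sum_{j=1}^n\partial_{z_j}$ and define the *deficit*
$$
W(z)=Dg(z)-I(g(z)).
$$

**Lemma 8.** *We have $W\ge0$ on $\mathbb R^n$ if and only if all the sets $e^zK$ satisfy (S). If this holds and $K$ gives equality in (S) for some $t>1$, then $W(0)=0$.*

*Proof.* Fix $z$ and let $u(s)=F^{-1}(g(z+s\mathbf 1))$, where $\mathbf 1=(1,\dots,1)$. Then
$$
u'(s)=1+\frac{W}{I(g)}(z+s\mathbf 1). \tag{7}
$$
Inequality (S) for $e^zK$ with $t=e^s$ says exactly that $u(s)\ge u(0)+s$. Both assertions follow from (7). ∎

### Sections

Call the pair $(\mu,K)$ *admissible* if either

* $K$ is an ideal, or
* $K$ is symmetric and convex, and every factor $\sigma_{\alpha,\beta}$ of $\mu$ has $\alpha\le1$ and $\beta\le2$.

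**Lemma 9.** *Let $(\mu,K)$ be admissible, and fix $z$ and $i$. There is a random variable $\xi$ with values in $[0,\infty]$ such that*
$$
g(z+ye_i)=\mathbb E\,\Psi_i(e^y\xi)\qquad(y\in\mathbb R),
$$
*where $\Psi_i(w)=\mu_i([-w,w])$. If $\xi$ is almost surely constant, then $K$ agrees with a strip $\{|x_i|\le w\}$ up to a null set.*

*Proof.* Let $\ell(x)$ be the measure, under $\bigotimes_{j\ne i}\mu_j$, of the section of $e^zK$ at $x_i=x$. We claim that $\ell$ is even and is nonincreasing on $[0,\infty)$. For an ideal this is immediate.

In the convex case, the function $s\mapsto s^{(\alpha-1)/2}\exp(-s^{\beta/2})$ is completely monotone for $\alpha\le1$ and $\beta\le2$. By Bernstein's theorem, each $\mu_j$ is therefore a mixture of nondegenerate centered Gaussian measures (see [ENT, Theorem 2]). Thus $\bigotimes_{j\ne i}\mu_j$ is such a mixture as well.

For each centered Gaussian measure, the measure of the section is an even function of $x$, because $K=-K$. It is log-concave by Prékopa's theorem that marginals of log-concave functions are log-concave [Pr]. Hence it is nonincreasing on $[0,\infty)$. Averaging over the mixture proves the claim.

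Choose $\xi$ with $\mathbb P(\xi>x)=\ell(x)$ for almost every $x>0$. By Fubini's theorem,
$$
g(z+ye_i)=\int\ell(e^{-y}x)\,d\mu_i(x)=\mathbb E\,\Psi_i(e^y\xi).
$$
If $\xi$ is constant, then $\ell$ is almost everywhere the indicator of a symmetric interval. This gives the last assertion. ∎

### The maximum principle

**Proposition 10.** *Let $(\sigma_\tau)_{\tau\in[0,T]}$ be a flow, and let $1\le m\le n$. Put $\mu^{(\tau)}=\sigma_\tau^{\otimes m}\otimes\pi$, where $\pi$ is a fixed product of $n-m$ measures from our family. Assume that $(\mu^{(\tau)},K)$ is admissible for all $\tau$. Let $W(\tau,z)$ be the corresponding deficit, and suppose that $W(0,\cdot)\ge0$. Then:*

1. *$W\ge0$ on $[0,T]\times\mathbb R^n$.*
2. *For a fixed-$\alpha$ flow, if $W(T,z_0)=0$ for some $z_0$, then $K$ agrees up to a null set with a strip $\{|x_i|\le w\}$ for some $i\le m$.*

*Proof.* **Step 1: the equation for the deficit.** Let $\mathcal L=\sum_{i\le m}L_i$, where $L_i$ is $L$ acting on the variable $z_i$. By (1) and (6), the function $g(\tau,z)=\mu^{(\tau)}(e^zK)$ satisfies
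$$
\partial_\tau g=\mathcal Lg,\qquad\partial_\tau Dg=\mathcal LDg .
$$
The function $W$ is smooth and bounded on $[0,T]\times\mathbb R^n$. Using (3) and then (2), we obtain
$$
(\partial_\tau-\mathcal L)W=Q(g)+\mathcal L[I(g)]-I'(g)\mathcal Lg=Q(g)-\sum_{i\le m}\mathcal B_i, \tag{8}
$$
where
$$
\mathcal B_i=\int_0^\infty B\big(g(\tau,z+ye_i),g(\tau,z)\big)\kappa(y)\,dy .
$$

Put $a_i=\partial_{z_i}g/I(g)$ for $1\le i\le n$. By Lemma 9, all the $a_i$ are nonnegative. By Lemmas 9 and 7, $\mathcal B_i\le a_iQ(g)$ for $i\le m$. Since $\sum_{i\le n}a_i=1+W/I(g)$, equation (8) gives
$$
(\partial_\tau-\mathcal L)W\ \ge\ -\frac{Q(g)}{I(g)}\,W. \tag{9}
$$
In particular, $(\partial_\tau-\mathcal L)W\ge0$ wherever $W<0$.

**Step 2: nonnegativity.** Let $\phi(z)=\sum_j\sqrt{1+z_j^2}$. Its first and second derivatives are bounded, so $|\mathcal L\phi|\le C$ on $[0,T]\times\mathbb R^n$ for some constant $C$.

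Suppose that $W$ is negative somewhere. For small $\epsilon>0$, so is
$$
W_\epsilon=W+\epsilon\big(\phi+(C+1)\tau\big).
$$
As $|z|\to\infty$ we have $W_\epsilon\to\infty$, uniformly in $\tau$. Hence $W_\epsilon$ attains a negative global minimum at some point $(\tau_*,z_*)$. At this point $W<0$, and therefore $\tau_*>0$.

By minimality, $\partial_\tau W_\epsilon\le0$ and $\mathcal LW_\epsilon\ge0$ at $(\tau_*,z_*)$. But (9) gives $(\partial_\tau-\mathcal L)W_\epsilon\ge\epsilon$ there. This contradiction proves the first assertion.

**Step 3: equality.** If $W(T,z_0)=0$, then $(T,z_0)$ is a global minimum of $W$. At this point $(\partial_\tau-\mathcal L)W\le0$ and $\sum_{i\le n}a_i=1$. By (8),
$$
Q(g)\le\sum_{i\le m}\mathcal B_i\le\sum_{i\le m}a_iQ(g)\le Q(g),
$$
so equality holds throughout. By the strictness in Lemma 7, every $a_i$ with $i\le m$ is $0$ or $1$, and one of them equals $1$. For that index, the variable $\xi$ is almost surely constant by Lemma 7. Lemma 9 now shows that $K$ is a strip up to a null set. ∎

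## 5. Proofs of the theorems

### Proof of Theorem 1

Put $p_{n+1}=2$ in case (a) and $p_{n+1}=1$ in case (b). The maps $e^z$ preserve symmetric convex sets and preserve ideals. So Lemma 8, together with Theorem A in case (a) or Theorem B in case (b), shows that the deficit of $K$ for $\nu_{p_{n+1}}^n$ is nonnegative on $\mathbb R^n$.

For $m=n,n-1,\dots,1$ in turn, lower the common exponent of the first $m$ factors from $p_{m+1}$ to $p_m$, keeping the other factors fixed. Skip the step if $p_m=p_{m+1}$. Each step is a fixed-$\alpha$ flow with $\alpha=1$, and all the pairs that occur are admissible.

By Proposition 10, the deficit stays nonnegative at every step. The final measure is $\mu$, so Lemma 8 gives (S).

Now suppose that $p_1<p_{n+1}$. The last step performed then has $m=\max\{i:p_i=p_1\}$. If equality holds in (S) for some $t>1$, the final deficit vanishes at $z=0$ by Lemma 8. By Proposition 10, $K$ is, up to a null set, a strip $\{|x_i|\le w\}$ with $p_i=p_1$. Conversely, such strips give equality for every $t$. ∎

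### Proof of Theorem 2

The positive statements are contained in Theorem 1. For the counterexamples let $\mu=\nu_p^n$. As $t\to\infty$,
$$
1-\Psi(t)\asymp t^{1-p}e^{-t^p}.
$$
For a set $K$ put $\Delta_K(t)=1-\mu(tK)$. We claim that (S) fails for some dilate of $K$ if, for some constant $C$,
$$
\Delta_K(t)=o\big(1-\Psi(t)\big)\quad\text{and}\quad\Delta_K(t)\ge t^{-C}e^{-t^p}\qquad(t\to\infty). \tag{10}
$$
Indeed, (10) gives $t_0>0$ and $\lambda\in(1,\infty)$ with $\mu(t_0K)=\Psi(\lambda t_0)$. If $t_0K$ satisfied (S), we would have $\Delta_K(t)\le1-\Psi(\lambda t)$ for all $t\ge t_0$. This contradicts the lower bound in (10).

Let $c=2^{-1/p}$.

*Ideals, $p>1$.* The set $K_1=\{\min(|x_1|,|x_2|)\le c\}$ is an ideal, and
$$
\Delta_{K_1}(t)=(1-\Psi(ct))^2\asymp t^{2-2p}e^{-t^p}.
$$
So (10) holds when $p>1$.

*Convex sets, $p>2$.* The set $K_2=\{|x_1|+|x_2|\le2c\}$ is convex and unconditional. It is contained in $K_1$, which gives the lower bound in (10).

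For the upper bound, write $x_1=u+v$ and $x_2=u-v$, with $|v|\le u$, in the positive quadrant. Using the convexity of $s\mapsto s^{p/2}$ twice,
$$
(u+v)^p+(u-v)^p\ge2(u^2+v^2)^{p/2}\ge2u^p+p\,u^{p-2}v^2 .
$$
Integrating first in $v$, we get
$$
\Delta_{K_2}(t)\le C_p\int_{ct}^\infty u^{1-p/2}e^{-2u^p}du\le C_p'\,t^{1-p/2}\big(1-\Psi(t)\big).
$$
So (10) holds when $p>2$. ∎

### Proof of Theorem 3

Let $\beta\le\alpha\le1$, and let $K$ be symmetric and convex. By Theorem 1(a) and Lemma 8, the deficit of $K$ for $\sigma_{1,1}^n=\nu_1^n$ is nonnegative.

Apply Proposition 10 with $m=n$, first to the Weibull flow from $\sigma_{1,1}$ to $\sigma_{\alpha,\alpha}$, and then to the fixed-$\alpha$ flow from $\sigma_{\alpha,\alpha}$ to $\sigma_{\alpha,\beta}$. Skip either step if it is trivial. All the pairs that occur are admissible, so (S) follows from Lemma 8.

Now let $\alpha>1$, $\mu=\sigma_{\alpha,\beta}^n$ and $K=\{|x_1+x_2|\le1\}$. The density of $x_1+x_2$ is continuous and positive at $0$, so $\mu(\epsilon K)\sim c_1\epsilon$ as $\epsilon\to0$, with $c_1>0$. Also $\Psi(w)\sim c_2w^\alpha$ as $w\to0$, with $c_2>0$. If (S) held for all the sets $\epsilon K$, then taking $t=2$ and letting $\epsilon\to0$ would give $2\ge2^\alpha$, which is false. ∎

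### Proof of Corollary 4

That an S-inequality yields optimal moment comparison was observed by Szarek in the Gaussian case (see [LO]). We give an argument that includes negative moments.

Let $X$ have law $\nu_p^n$, and assume $N\not\equiv0$. Apply Theorem 1, Lemma 8 and (7) to $K=\{N\le1\}$. This gives
$$
\mathbb P(\log N(X)\le s)=F(u(s)),
$$
where $u:\mathbb R\to\mathbb R$ is smooth and $u'\ge1$. So $N(X)$ has the law of $J(Y)$, where $Y=|X_1|$ and $J(y)=\exp u^{-1}(\log y)$.

The function $J$ is continuous and increasing, and $J(y)/y$ is nonincreasing. In particular $J(y)/J(1)$ lies between $1$ and $y$, so all moments of $J(Y)$ of order greater than $-1$ are finite.

Rescale $N$ so that $\|J(Y)\|_q=\|Y\|_q$. Then $J(y_0)=y_0$ for some $y_0>0$, and $J(y)$ lies between $y_0$ and $y$ for every $y$.

Put $\psi_q(x)=(x^q-1)/q$, with $\psi_0=\log$. The function $\psi_r-\psi_q$ decreases on $(0,1]$ and increases on $[1,\infty)$. Hence
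$$
\mathbb E(\psi_r-\psi_q)\big(J(Y)/y_0\big)\le\mathbb E(\psi_r-\psi_q)\big(Y/y_0\big).
$$
The terms containing $\psi_q$ cancel by the normalization. What remains is $\|J(Y)\|_r\le\|Y\|_r$, which is the required inequality.

Finally, let $U$ be uniform on $B_p^n$. Let $V>0$ be independent of $U$, with density proportional to $v^{n+p-1}e^{-v^p}$. The density of $VU$ at $x$ is proportional to
$$
\int_{|x|_p}^\infty v^{p-1}e^{-v^p}dv=\frac1p\,e^{-|x|_p^p},
$$
so $VU$ has law $\nu_p^n$. For every $s>-1$,
$$
\|N(VU)\|_s=\|V\|_s\|N(U)\|_s,\qquad\|VU_1\|_s=\|V\|_s\|U_1\|_s .
$$
The moments of $V$ cancel from the inequality for $VU$, which leaves the inequality for $U$. ∎
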